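\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\newcommand{\pict}[1]{\begin{tikzpicture}[baseline=-0.5ex,thick,font=\scriptsize]#1\end{tikzpicture}}
\newcommand{\hole}[1]{\fill[gray] (#1,0) circle (0.12);}
\newcommand{\strand}[1]{\draw (#1,-1) node[below] {$FX$} -- (#1,1);}
\newcommand{\ring}{\draw (0,0) circle (0.45); \hole{0}}
\newcommand{\twoloops}{\strand{0}
  \draw (-0.7,0) ellipse (0.45 and 0.65);
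  \draw (0.7,0) ellipse (0.45 and 0.65);
  \node[draw,fill=white,minimum width=0.85cm] at (0,0) {$FP$};}

\title{Dichromatic invariants of four-manifolds from the unit projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"arenz and Barrett associate an invariant of smooth, closed, oriented four-manifolds with a pivotal functor from a spherical fusion category to a ribbon fusion category.
A short proof of its invariance is given.
It rests on one calculation, the trace of the projector onto the copies of the monoidal unit.
Handle slides then become isotopies, and the killing property and the nonvanishing of the normalisation follow in a few lines.
No dual bases or pairings on morphism spaces are needed.

The same projector shows that the invariant always reduces to Petit's dichromatic invariant, with no assumption of unitarity.
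\end{abstract}

\section{Introduction}

The Crane-Yetter state sum \cite{CKY} of a four-manifold can be computed by evaluating a labelled link which describes a handle decomposition \cite{Broda,Roberts}.
Petit \cite{Petit} allowed the labels of the 2-handles to come from a subcategory, and B\"arenz and Barrett \cite{BB} replaced the subcategory by a pivotal functor $F\colon\C\to\D$ whose source need not be braided.
Their main theorem states that the normalised evaluation of the link depends only on the manifold.
The purpose of this paper is to prove that theorem, under the same hypotheses, from one elementary identity.

\subsection{The dichromatic invariant and its proofs}

Kirby calculus reduces the theorem to two algebraic facts: a \emph{sliding property} for the handle slides and a \emph{killing property} for the cancellation of 1-handles.
In \cite{BB}, sliding is reached in several stages.
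Two pairings on morphism spaces are shown to be nondegenerate, identity morphisms are expanded in dual bases, and the expansion is transported along $F$.
The basis vectors are then rotated, and the rotated bases are shown to be dual again.
A cabling argument deals with knotted handles.
The killing property, which goes back to Lickorish \cite{Lickorish}, is quoted from Brugui\`eres \cite{Bruguieres}.

Lee and Yetter \cite{LY} recommend this sliding lemma as the clearer route to Petit's invariant.
Its most concise form is Kirillov's \cite[Corollary 3.5]{Kirillov}, which holds in any surface.
That proof also expands in dual bases, and it relies on the invariance of their pairing under rotation.
For modular $\D$, the invariant can alternatively be obtained from trisections and bimodule categories \cite{MMT}.

The proof given here uses the projector $P$ onto the copies of the monoidal unit.
Taking a trace shows that a box labelled by $P$ disappears when its leftmost or rightmost strand is closed into a small loop carrying the Kirby colour.
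Now close both strands, so that the box has two loops.
If one of them runs along a 2-handle, the other is small and erases the box, and the two choices give the link before and after a slide.
But $P$ factors through the unit, so there is a gap in the box, and the two choices are isotopic through this gap.

The ingredients have clear precedents.
The erasing identity is the fusion case of the equation defining the chromatic maps of Costantino, Geer, Patureau-Mirand and Virelizier \cite{CGPV}, and the idea of deducing slides from that equation belongs to their theory; see also \cite{CGPT}.
The counterpart of $P$ is built there from dual bases.
Working in an annulus, and the shape of the diagram halfway through the slide, are as in \cite{Kirillov}.
Deducing killing from sliding and evaluating a Hopf link in two ways are familiar for subcategories, for example from M\"uger's work \cite{Mueger}.
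The contribution of this paper is an arrangement of these ideas in which the pairings, the dual bases and their rotation never arise, and which applies directly to an arbitrary pivotal functor.
The topological input is the same as in \cite{BB}.

\subsection{Outline}

Section \ref{sec:prelim} fixes notation and states the three results that are quoted: the reality of dimensions, the graphical calculus and the Kirby calculus.
Section \ref{sec:invariant} contains the whole proof, ending with Theorem \ref{thm:main}.
No lemma of \cite{BB} is used in it.
Section \ref{sec:simplification} is a by-product, not needed for the theorem, which answers a question from \cite{BB} about nonunitary functors.
Section \ref{sec:outlook} comments on the hypotheses.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Spherical and ribbon fusion categories}

Categories and functors are $\mathbb{C}$-linear, and coherence isomorphisms are suppressed.
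For a spherical fusion category $\C$, write $I$ for the unit, $\Lambda_\C$ for a set of representatives of the simple objects, and $d(X)=\tr(1_X)=d(X^*)$ for the dimension.
The dimension of a simple object is a nonzero real number \cite[Theorem 2.3 and Corollary 2.10]{ENO}, possibly negative.
The \textbf{partial traces} $\tr^L_Y$ and $\tr^R_Y$ close a leftmost strand $Y$ to the left and a rightmost strand $Y$ to the right, respectively.
Neither changes the full trace.

A \textbf{colour} is a formal linear combination of objects, with direct sums identified with sums.
The \textbf{Kirby colour} and its dimension are
\[
  \Omega_\C=\sum_{Y\in\Lambda_\C}d(Y)\,Y,
  \qquad
  d(\Omega_\C)=\sum_{Y\in\Lambda_\C}d(Y)^2>0 .
\]
A \textbf{pivotal functor} $F\colon\C\to\D$ is a strong monoidal functor which preserves the caps and cups of both orientations, under the canonical identification $F(X^*)\cong(FX)^*$.
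It therefore commutes with partial traces and preserves dimensions.
The colour $F\Omega_\C=\sum_Y d(Y)\,FY$ is self-dual and has dimension $d(\Omega_\C)$.

In a ribbon fusion category with braiding $c$, two objects $A$ and $B$ \textbf{commute} if $c_{B,A}=c_{A,B}^{-1}$.
An object is \textbf{transparent} if it commutes with all objects.
The \textbf{transparent part} $\omega'$ of a colour $\omega$ is obtained by expanding $\omega$ in simple objects and keeping the transparent ones.

\subsection{Diagrammatic calculus}

A ribbon graph, with strands labelled by objects and boxes labelled by morphisms of a ribbon category $\D$, evaluates to a morphism of $\D$.
The evaluation $\langle-\rangle$ is invariant under isotopy, respects composition and tensor product, and is linear in the labels of boxes \cite[Section I.2]{Turaev}.
In particular, it is multiplicative on split links.
Also, a part of the graph lying flat in an embedded disc may be replaced by any linear combination of planar diagrams representing the same morphism.
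Closed components may be labelled by colours, by linearity, and their orientation is irrelevant if the colour is self-dual.

\subsection{Four-manifolds and Kirby calculus}
\label{sec:kirby}

Four-manifolds are smooth, closed, connected and oriented.
A handle decomposition with one 0-handle and one 4-handle is described by a \textbf{special framed link} in $S^3$.
It has $h_1$ dotted components for the 1-handles, forming a 0-framed unlink, and $h_2$ undotted components for the 2-handles.

A \textbf{slide} of a strand over a closed component $K$ replaces the strand by its band sum with the parallel copy of $K$ given by the framing.
The band and a strip along $K$ together form an embedded annulus $N$, which meets nothing else and carries the framings of both $K$ and the moving strand.
Draw $N$ as a rectangle with a hole.
Then $K$ is a loop around the hole, and the strand runs from the bottom to the top, on one side of the loop before the slide and on the other side afterwards.
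All knotting, linking and framing is contained in the embedding of $N$.

\begin{theorem}[{\cite{deSa}; see also \cite[Theorem 4.2.12 and Chapter 5]{GS}}]
\label{thm:kirby}
Two special framed links describing the same four-manifold are related by isotopies and finitely many of the following moves and their inverses.
\begin{enumerate}
\item Slide any component over a dotted one, or an undotted component over another undotted one.
\item Add a split link consisting of an undotted framed knot and a dotted meridian of it.
\item Add a split, undotted, 0-framed unknot.
\end{enumerate}
\end{theorem}

\section{The generalised dichromatic invariant}
\label{sec:invariant}

In this section, $F\colon\C\to\D$ is a pivotal functor from a spherical fusion category to a ribbon fusion category.

\subsection{The unit projector}

\begin{definition}
Write an object $A$ of a fusion category as $I^{\oplus r}\oplus A_1$, where $A_1$ has no summand $I$.
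The \textbf{unit projector} $P_A\colon A\to A$ is the projector onto $I^{\oplus r}$ along $A_1$.
\end{definition}

Morphisms preserve isotypic components, so $P_A$ is natural in $A$.
Its trace is $r$.
In terms of the projections and inclusions of the $r$ summands,
\begin{equation}
\label{eq:gap}
  P_A=\sum_{k=1}^r b_k\circ a_k,
  \qquad a_k\colon A\to I,\quad b_k\colon I\to A .
\end{equation}

\begin{lemma}[Erasing property]
\label{lem:erase}
For every object $A$ of $\C$,
\[
  \sum_{Y\in\Lambda_\C}d(Y)\,\tr^L_{FY}\bigl(FP_{Y\otimes A}\bigr)
  \;=\;1_{FA}\;=\;
  \sum_{Z\in\Lambda_\C}d(Z)\,\tr^R_{FZ}\bigl(FP_{A\otimes Z}\bigr).
\]
\end{lemma}

\begin{proof}
Since $F$ commutes with partial traces, it is enough to prove the equations in $\C$, with $F$ omitted.
All three expressions are natural in $A$, so $A$ may be assumed simple.
They are then multiples of $1_A$, and as $d(A)\neq0$, they can be compared by their traces.
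Now $\tr P_{Y\otimes A}$ and $\tr P_{A\otimes Y}$ are $1$ for $Y\cong A^*$ and $0$ for every other simple $Y$.
Hence all three traces are $d(A^*)=d(A)$.
\end{proof}

\subsection{The sliding and killing properties}

\begin{lemma}[Sliding property]
\label{lem:slide}
The evaluation of a labelled ribbon graph is unchanged when a strand labelled $FX$ slides over a closed component labelled $F\Omega_\C$.
This component may be knotted, framed and linked in any way.
\end{lemma}

\begin{proof}
Take a box labelled $FP_{Y\otimes X\otimes Z}$.
Close its strand $FY$ to the left and its strand $FZ$ to the right, and sum over $Y,Z\in\Lambda_\C$ with weight $d(Y)d(Z)$.
Draw this diagram in the annulus $N$ of Section \ref{sec:kirby} in two ways: $\Theta_R$ has the hole inside the right loop, and $\Theta_L$ has it inside the left loop.
The proof is the following chain of equalities, in which the hole is grey and the weighted sums on the loops are implicit.
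\[
  \pict{\ring \strand{-0.75}}
  \;=\;
  \underbrace{\pict{\twoloops \hole{0.78}}}_{\Theta_R}
  \;=\;\sum_k\;
  \pict{\draw (0,0) circle (0.55); \hole{0}
        \draw (0,-1) node[below] {$FX$} -- (0,-0.55);
        \draw (0,0.55) -- (0,1);
        \node[draw,fill=white,inner sep=2pt] at (0,0.55) {$Fb_k$};
        \node[draw,fill=white,inner sep=2pt] at (0,-0.55) {$Fa_k$};}
  \;=\;
  \underbrace{\pict{\twoloops \hole{-0.78}}}_{\Theta_L}
  \;=\;
  \pict{\ring \strand{0.75}}
\]

In $\Theta_R$, the left loop and the box lie in a disc in $N$, so Lemma \ref{lem:erase} with $A=X\otimes Z$ erases them.
This leaves a loop labelled $F\Omega_\C$ around the hole, with the strand $FX$ on its left.
In $\Theta_L$, the lemma with $A=Y\otimes X$ erases the right loop and the box.
This leaves a loop labelled $F\Omega_\C$ around the hole, with the strand $FX$ on its right.
These are the two sides of the slide.

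By \eqref{eq:gap}, the box is a sum of pairs of boxes $Fa_k$ and $Fb_k$, one above the other, with no strand between them.
In each term, move the diagram sideways so that the hole passes between the two boxes.
This isotopy inside $N$ turns the term of $\Theta_R$ into the corresponding term of $\Theta_L$.
\end{proof}

\begin{lemma}[Killing property]
\label{lem:kill}
Let $A$ be a simple object of $\D$.
Encircling a strand $A$ with a 0-framed meridian labelled $F\Omega_\C$ multiplies the evaluation by $d(\Omega_\C)$ if $A$ commutes with every $FX$, and by $0$ otherwise.
\end{lemma}

\begin{proof}
Since $A$ is simple, the meridian acts by a scalar $\kappa$.
If $A$ commutes with every $FX$, the meridian can be pulled off, so $\kappa=d(F\Omega_\C)=d(\Omega_\C)$.
In general, let a strand $FX$ cross in front of $A$ next to the meridian.
After a slide over the meridian it crosses behind $A$, so Lemma \ref{lem:slide} gives $\kappa\,c_{FX,A}=\kappa\,c_{A,FX}^{-1}$.
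Thus $\kappa\neq0$ forces $A$ to commute with every $FX$.
\end{proof}

Both lemmas apply in particular to the identity functor of $\D$.
So every strand slides over $\Omega_\D$, and a meridian labelled $\Omega_\D$ replaces the colour $\omega$ of the component it encircles by $d(\Omega_\D)\,\omega'$.

\subsection{The definition}

The invariant is normalised by the two numbers
\[
  p=d(\Omega_\C),
  \qquad
  q=d(\Omega_\D)\,d\bigl((F\Omega_\C)'\bigr).
\]

\begin{lemma}[Normalisation]
\label{lem:norm}
Both $p$ and $q$ are positive.
\end{lemma}

\begin{proof}
The number $p$ is a sum of squares of nonzero real numbers.
Evaluate the 0-framed Hopf link labelled by $\Omega_\D$ and $F\Omega_\C$, applying Lemma \ref{lem:kill} to either component as a meridian of the other.
The first component gives $q$.
The second gives $p\sum_A d(A)^2$, summed over those $A\in\Lambda_\D$ which commute with every $FX$.
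This sum includes $A=I$, so $q>0$.
\end{proof}

\begin{remark}
In \cite[Section 3.4]{BB}, the nonvanishing of $q$ is inferred from the occurrence of $I$ in $F\Omega_\C$.
That suffices when all dimensions are positive.
Lemma \ref{lem:norm} also excludes cancellation between terms of opposite sign.
\end{remark}

\begin{definition}[{\cite[Section 3.2]{BB}}]
\label{def:invariant}
Given a special framed link $L$, label its dotted components by $\Omega_\D$ and its undotted components by $F\Omega_\C$.
The \textbf{generalised dichromatic invariant} is
\[
  I_F(L)=\frac{\langle L(\Omega_\D,F\Omega_\C)\rangle}{p^{\,h_2-h_1}\,q^{\,h_1}} .
\]
\end{definition}

\subsection{Proof of invariance}

\begin{theorem}[B\"arenz and Barrett]
\label{thm:main}
Let $\C$ be a spherical fusion category, $\D$ a ribbon fusion category whose transparent objects have trivial twist, and $F\colon\C\to\D$ a pivotal functor.
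If $L$ describes a handle decomposition of a four-manifold $M$, then $I_F(L)$ depends only on the oriented diffeomorphism class of $M$.
\end{theorem}

\begin{proof}
Isotopies change neither numerator nor denominator.
The moves of Theorem \ref{thm:kirby} are checked in turn.
\begin{itemize}
\item A slide preserves $h_1$ and $h_2$.
It preserves the numerator by Lemma \ref{lem:slide}, applied to the identity of $\D$ for a slide over a dotted component, and to $F$ for a slide of one undotted component over another.

\item A split knot $K$ with a dotted meridian multiplies the denominator by $q$.
By Lemma \ref{lem:kill}, it multiplies the numerator by $d(\Omega_\D)\,\langle K((F\Omega_\C)')\rangle$.
For a transparent object $T$ with trivial twist, $\langle K(T)\rangle$ is unaffected by changes of crossings and of framing, so it equals $d(T)$.
The factor in the numerator is therefore $q$ as well.

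\item A split, undotted, 0-framed unknot multiplies the denominator by $p$ and the numerator by $d(F\Omega_\C)=p$.
\qedhere
\end{itemize}
\end{proof}

\section{Simplification of the invariant}
\label{sec:simplification}

The \textbf{image} of $F$ is the full fusion subcategory $\E\subset\D$ consisting of the direct summands of the objects $FX$.
For unitary functors, $F\Omega_\C$ is shown to be a multiple of $\Omega_\E$ in \cite[Section 4.1]{BB}, and the general case is raised as a question in \cite[Section 7.4]{BB}.
The answer can be extracted from Schaumann's description of the dimension matrix of a module category with a trace \cite[Section 5]{Schaumann}.
The box with two loops gives a direct proof.

\begin{proposition}
\label{prop:image}
Let $F\colon\C\to\D$ be a pivotal functor of spherical fusion categories, with image $\E$.
Then $F\Omega_\C=n\,\Omega_\E$, where $n=d(\Omega_\C)/d(\Omega_\E)$.
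\end{proposition}

\begin{proof}
Let $m(B)$ be the coefficient of a simple object $B$ in $F\Omega_\C$.
It vanishes unless $B$ lies in $\E$.
Using the unit projector of $\D$, define a natural endomorphism of the identity functor of $\D$ by
\[
  \mu_B=\sum_{Y\in\Lambda_\C}d(Y)\,\tr^L_{FY}\bigl(P_{FY\otimes B}\bigr).
\]
For simple $B$, its trace is $m(B^*)=m(B)$.

Any morphism $b\colon I\to U\otimes V$ satisfies $(P_U\otimes1)\circ b=(P_U\otimes P_V)\circ b=(1\otimes P_V)\circ b$, because the unit is paired only with the unit.
By \eqref{eq:gap}, it follows that
\[
  (P_{FY\otimes FX}\otimes 1_{FZ})\circ FP_{Y\otimes X\otimes Z}
  =(1_{FY\otimes FX}\otimes P_{FZ})\circ FP_{Y\otimes X\otimes Z}.
\]
Apply $\sum_{Y,Z}d(Y)d(Z)\tr^L_{FY}\tr^R_{FZ}$ to both sides, summing first over $Z$ on the left and first over $Y$ on the right.
In each case Lemma \ref{lem:erase} erases $FP_{Y\otimes X\otimes Z}$, leaving
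\[
  \mu_{FX}=\sum_{Z\in\Lambda_\C}d(Z)\tr(P_{FZ})\,1_{FX}=m(I)\,1_{FX}.
\]
By naturality, $\mu_B=m(I)\,1_B$ for every simple summand $B$ of $FX$, and taking traces gives $m(B)=m(I)\,d(B)$.
Hence $F\Omega_\C=m(I)\,\Omega_\E$.
Comparing dimensions shows that $m(I)=n$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, $I_F$ equals the invariant of the full inclusion $\E\hookrightarrow\D$.
\end{corollary}

\begin{proof}
Passing from $F$ to the inclusion divides the numerator in Definition \ref{def:invariant} by $n^{h_2}$.
It divides each of $p$ and $q$ by $n$, and hence the denominator by $n^{h_2}$.
\end{proof}

Up to normalisation, the invariant of a full inclusion is Petit's invariant \cite[Section 3.5]{BB}, and for modular $\D$ it is the Crane-Yetter invariant of $\E$ \cite[Section 6.1]{BB}.
So general pivotal functors give no invariants beyond Petit's, whether or not they are unitary.

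\section{Outlook}
\label{sec:outlook}

The argument shows where each hypothesis enters.
Pivotality of $F$ is needed to carry the erasing property and dimensions from $\C$ to $\D$.
The ground field matters for positivity in Lemma \ref{lem:norm}.
The condition on the twist appears only in the cancellation of a 1-handle, and only for the transparent summands of the objects $FX$.
Theorem \ref{thm:main} therefore remains true if the condition is imposed on these objects alone.

For modular $\D$, Lemma \ref{lem:kill} says that a dotted circle acts on the strands through it as $d(\Omega_\D)P$.
The box in the sliding proof can thus be read as an auxiliary 1-handle, which is available even though $\C$ has no braiding.
In these terms, a slide consists of creating a cancelling pair and then cancelling the new 1-handle against a different 2-handle.

\begin{thebibliography}{99}

\bibitem{BB}
M.~B\"arenz and J.~Barrett, \emph{Dichromatic state sum models for four-manifolds from pivotal functors}, Commun. Math. Phys. 360 (2018), 663--714. arXiv:1601.03580.

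\bibitem{Broda}
B.~Broda, \emph{A surgical invariant of 4-manifolds}, in: Proceedings of the Conference on Quantum Topology, World Scientific, 1994.

\bibitem{Bruguieres}
A.~Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000), 215--236.

\bibitem{deSa}
E.~C\'esar de S\'a, \emph{A link calculus for 4-manifolds}, in: Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722, Springer, 1979, 16--30.

\bibitem{CGPT}
F.~Costantino, N.~Geer, B.~Patureau-Mirand and V.~Turaev, \emph{Kuperberg and Turaev-Viro invariants in unimodular categories}, Pacific J. Math. 306 (2020), 421--450.

\bibitem{CGPV}
F.~Costantino, N.~Geer, B.~Patureau-Mirand and A.~Virelizier, \emph{Non-compact (2+1)-TQFTs from non-semisimple spherical categories}, arXiv:2302.04509.

\bibitem{CKY}
L.~Crane, L.~Kauffman and D.~Yetter, \emph{State-sum invariants of 4-manifolds}, J. Knot Theory Ramifications 6 (1997), 177--234.

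\bibitem{ENO}
P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

\bibitem{GS}
R.~Gompf and A.~Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Graduate Studies in Mathematics 20, AMS, 1999.

\bibitem{Kirillov}
A.~Kirillov, Jr., \emph{String-net model of Turaev-Viro invariants}, arXiv:1106.6033.

\bibitem{LY}
I.~J.~Lee and D.~N.~Yetter, \emph{Embedded surface invariants via the Broda-Petit construction}, arXiv:2303.11380.

\bibitem{Lickorish}
W.~B.~R.~Lickorish, \emph{The skein method for three-manifold invariants}, J. Knot Theory Ramifications 2 (1993), 171--194.

\bibitem{MMT}
C.~Meusburger, V.~Mulevi\v{c}ius and F.~Torzewska, \emph{Categorical 4-manifold invariants from trisection diagrams}, arXiv:2511.19384.

\bibitem{Mueger}
M.~M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003), 291--308.

\bibitem{Petit}
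J.~Petit, \emph{The dichromatic invariants of smooth 4-manifolds}, Global J. Pure Appl. Math. 4 (2008).

\bibitem{Roberts}
J.~Roberts, \emph{Skein theory and Turaev-Viro invariants}, Topology 34 (1995), 771--787.

\bibitem{Schaumann}
G.~Schaumann, \emph{Traces on module categories over fusion categories}, J. Algebra 379 (2013), 382--425. arXiv:1206.5716.

\bibitem{Turaev}
V.~Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter, 1994.

\end{thebibliography}

\end{document}
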